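\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{conventions}{Conventions}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}

\title{Excess Intersections and the Problem of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a hypersurface degenerates, its $r$-planes are distributed among the distinguished varieties of an excess intersection. We describe this distribution by probability laws. For an arbitrary hypersurface we approximate it, with a uniform error bound, by the law of a random St\"uckrad--Vogel algorithm. For $r\ge2$ the error tends to zero as the number of factors grows, whatever the singularities. For a union of any number of general hypersurfaces, with any multiplicities, we give an exact formula without signs. Its limit is the solution of the Pascal--Fermat problem of points.
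\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^n$ be a complex hypersurface of degree $d$ with equation
\[
f=f_1^{e_1}\cdots f_s^{e_s},
\]
where the $f_j$ define distinct irreducible hypersurfaces $X_j$ of degrees $k_j$. Fix $r\geq1$. Let $G$ be the Grassmannian of $r$-planes in $\PP^n$, let $U$ be its universal subbundle, and put
\[
g=\dim G,\qquad M=\binom{d+r}r,\qquad \rho_j=\binom{k_j+r}r .
\]
The scheme $F_X$ of $r$-planes in $X$ is the zero scheme of a section of $\Sym^dU^*$, a bundle of rank $M$. Its dimension may be much larger than $g-M$. The construction of Fulton and MacPherson \cite[\S6.1]{F} gives a canonical decomposition
\begin{equation}\label{can}
c_M(\Sym^dU^*)=\sum_Z R_Z .
\end{equation}
The sum is over the distinguished varieties $Z\subset F_X$, which are the supports of the components of the normal cone. If $X$ moves in a general pencil, the $r$-planes of the nearby members have a limit in $F_X$, and $R_Z$ is the class of the part of the limit that belongs to $Z$ \cite[\S11.3]{F}. Taking Pl\"ucker degrees in \eqref{can}, we write
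\[
N=\sum_Z N_Z .
\]
When $g=M$, these integers count $r$-planes.

The problem is to find the terms. Katz \cite{K} treated lines on degenerate quintic threefolds. Wu treated unions of two general hypersurfaces, first for lines \cite{W1} and then for all $r$ \cite{W2}. His symmetric residual intersection formula \cite{W3} also allows the two components to be multiple. These formulas have terms of both signs, some much larger than $N$, and do not show where most of the planes go. They also leave out hypersurfaces with more components or in special position, for which $Z$ need not even be a component of $F_X$.

Our answer uses the following game. There are $s$ players. Each round is won, independently of the others, by player $j$ with probability $e_jk_j/d$. Player $j$ needs $\rho_j$ rounds to win, and the game stops as soon as someone wins. Finding the probability $p_i$ that player $i$ wins is the \emph{problem of points} of Pascal and Fermat.

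Suppose that the $X_j$ are general, and let $N_i$ be the part of $N$ that goes to $X_i$. We express the corresponding class exactly as a sum over the games won by player $i$, and we prove that
\begin{equation}\label{introA}
\sum_i\Bigl|\frac{N_i}N-p_i\Bigr|\le C\,d^{-r/2}.
\end{equation}
The constant depends only on $r$. For example, let a hypersurface of large degree break into two reduced pieces. If one is a hyperplane, it receives a proportion of the lines tending to $1-2\exp(-1)$. If both have large degree, each receives about half of the lines, however unequal the degrees are. For $r\ge3$, almost all the $r$-planes go to the piece of smaller degree, even when the degrees differ by one.

For arbitrary $X$ the game is replaced by a random form of the St\"uckrad--Vogel algorithm, which ends at a distinguished variety $Z$ with some probability $p_Z$. Our main theorem compares $N_Z/N$ with $p_Z$ under no hypothesis on $X$. One consequence is that, for $r\ge2$ and $m=\sum e_j$,
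\begin{equation}\label{introB}
\sum_Z\Bigl|\frac{N_Z}N-p_Z\Bigr|\le C\,m^{-(r-1)/2}.
\end{equation}
Again $C$ depends only on $r$. For any hyperplane arrangement the algorithm reduces to an urn model on its matroid. For arbitrary $X$ we do not obtain a closed formula, and the estimate is informative only when the algorithm usually stops in far fewer than $g$ steps.

The algorithm is that of St\"uckrad and Vogel \cite{SV}, and its relation to distinguished varieties is due to van Gastel \cite{vG}. Positivity by Gr\"obner degeneration is a standard property of multidegrees \cite{MS}. Aluffi expressed Segre classes of monomial schemes as integrals over Newton regions \cite{A}, and Rim\'anyi has given a probabilistic interpretation of Segre--Schwartz--MacPherson classes of degeneracy loci \cite{R}. Integral formulas were used to estimate the total number $N$ by Zagier \cite{GM} and by Finashin and Kharlamov \cite{FK}. What we add is the exact formula in terms of games and the uniform control of the individual terms of \eqref{can}.

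Section 2 gives a positive formula for \eqref{can} and relates it to the algorithm (Theorem~\ref{positive}). Section 3 puts the decomposition in closed form for general components (Theorem~\ref{closed}). Section 4 proves the limit laws (Theorems~\ref{main} and \ref{points}) and gives applications.

\begin{conventions}
(1) Symmetric polynomials in $x=(x_0,\dots,x_r)$ are regarded as classes on $G$ by substituting the Chern roots of $U^*$. We put $\one=(1,\dots,1)$.

(2) $S_k$ is the space of forms of degree $k$ in $r+1$ variables. It is the representation of $GL_{r+1}$ associated with $\Sym^kU^*$. Its weights are the linear forms $\alpha\cdot x$ with $\alpha\in\mathbb N^{r+1}$ and $|\alpha|=k$. Thus $c_M(\Sym^dU^*)$ is represented by
\[
Q(x)=\prod_{|w|=d}w\cdot x .
\]

(3) Whenever $N$ occurs we assume $d\ge3$ and $g\ge M$, so that $N>0$ \cite{DM}. Each $N_Z$ is nonnegative because $\Sym^dU^*$ is globally generated.

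(4) $C$ and $c$ denote positive constants depending only on $r$. They may change from line to line.
\end{conventions}

\section{A positive formula for the canonical decomposition}

We work with parametrized planes. Let $W=S_1^{\oplus(n+1)}$. The tuples that span $S_1$ form an open set $W^\circ$, which is a principal $GL_{r+1}$-bundle over $G$. Substitution in $f$ gives an equivariant map
\[
\varphi:W\to S_d,\qquad \varphi(a)=f(a).
\]
The normal cone of $\varphi^{-1}(0)$ in $W$ is a subscheme of pure codimension $M$ in $W\times S_d$. For $Z\subset W$, let $\mathcal C_Z$ be the sum of those of its components whose image is $Z$, taken with their multiplicities. Let $R_Z(x)$ be the equivariant class of $\mathcal C_Z$. It is a symmetric polynomial of degree $M$.

Normal cones commute with flat pull-back. So if $Z$ meets $W^\circ$, it descends to a distinguished variety on $G$, and $R_Z(x)$ represents its term in \eqref{can}. If $Z$ misses $W^\circ$, then $R_Z(x)$ vanishes on $G$. We include these varieties in all sums over $Z$, with $N_Z=0$. The normal cone is the flat limit of the graphs of $\lambda\varphi$ as $\lambda\to\infty$. Hence, as polynomials,
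\begin{equation}\label{total}
\sum_ZR_Z(x)=Q(x).
\end{equation}

We now define the algorithm. Take points $z_1,\dots,z_M\in K^{r+1}$ whose coordinates are algebraically independent over $\CC$, where $K\supset\CC$ is algebraically closed. Put
\[
\varphi_t(a)=\varphi(a)(z_t).
\]
This is a form of degree $d$ on $W_K$. It vanishes when the point with parameter $z_t$ is sent into $X$.

Start with $Y_0=W_K$. Suppose that the irreducible cone $Y_{t-1}$ has been chosen and is not contained in $\varphi^{-1}(0)$. It is defined over the algebraic closure of $\CC(z_1,\dots,z_{t-1})$, so $\varphi_t$ does not vanish identically on it. Write the divisor of $\varphi_t$ on $Y_{t-1}$ as $\sum\mu_Y[Y]$, and choose
\[
Y_t=Y\quad\text{with probability}\quad \frac{\mu_Y\deg Y}{d\,\deg Y_{t-1}} .
\]
These numbers add up to one by B\'ezout's theorem. Stop at the first time $T$ at which $Y_T\subset\varphi^{-1}(0)$. We have $1\le T\le M$, since the evaluations at the $z_t$ are independent on $S_d$. The \emph{outcome} is the smallest subvariety of $W$ that is defined over $\CC$ and contains $Y_T$. Let $p_Z$ be the probability of the outcome $Z$.

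\begin{theorem}\label{positive}
For every $X$ there is a finite family of functions
\[
q_\nu(x)=\frac{m_\nu\,x^{\beta_\nu}}{\prod_{w\in J_\nu}w\cdot x},
\]
each attached to a distinguished variety $Z_\nu$, with the following properties. The number $m_\nu$ is a positive integer, $x^{\beta_\nu}$ is a monomial of some degree $t_\nu$, and $J_\nu$ is a set of $t_\nu$ distinct weights of $S_d$. Moreover,
\begin{equation}\label{qsum}
R_Z(x)=Q(x)\sum_{Z_\nu=Z}q_\nu(x),\qquad \sum_\nu q_\nu(x)=1,
\end{equation}
and
\begin{equation}\label{qlaw}
\Prob(\text{the outcome is $Z$ and }T=t)=\sum_{Z_\nu=Z,\ t_\nu=t}q_\nu(\one).
\end{equation}
\end{theorem}

\begin{proof}
The cycle $\mathcal C_Z$ is invariant under the diagonal torus of $GL_{r+1}$ and under scaling of $S_d$. Passing to initial ideals degenerates it to a sum of coordinate subspaces of codimension $M$, with positive multiplicities. This preserves its class, equivariantly for both actions \cite[\S8.5]{MS}.

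Consider one of these subspaces, with multiplicity $m_\nu$. If $t_\nu$ coordinates of $W$ vanish on it, then all the coordinates of $S_d$ vanish on it except for a set $J_\nu$ of size $t_\nu$. Its class is the product of the weights of the vanishing coordinates. Its contribution is therefore $Qq_\nu$, and \eqref{qsum} follows from \eqref{total}.

Let $\pi:\widetilde W\to W$ be the blow-up of $\varphi^{-1}(0)$, embedded in $W\times\PP(S_d)$. Its exceptional divisor is $D=\sum D_Z$, where $D_Z=\PP(\mathcal C_Z)$. Let $h$ be the weight of scalar multiplication on $W$, and let $H$ be the hyperplane class on $\PP(S_d)$. The preceding degeneration shows that $D_Z$ has class $\sum_{Z_\nu=Z}m_\nu h^{t_\nu}H^{M-t_\nu}$. Let $H_t$ be the pull-back of the hyperplane of forms vanishing at $z_t$, so that
\[
\pi^*\operatorname{div}(\varphi_t)=D+H_t .
\]

Let $B$ be either $\widetilde W$ or a component of $D$. As the points $z_i$ vary, the intersections $B\cap H_1\cap\dots\cap H_t$ form a subscheme of $B\times(\PP^r)^t$. This subscheme is flat over $B$, being a fiber product of families of hypersurfaces. For our generic points the intersection is therefore proper, and none of its components lies in a proper subvariety of $B$ defined over $\CC$.

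In particular no component of $H_1\cdots H_t$ lies in $D$. Count each run $Y_0\supset\dots\supset Y_t$ with the product of its multiplicities $\mu$. By induction and the projection formula, the cycle formed by the $Y_t$ of the runs that continue is $\pi_*(H_1\cdots H_t)$. The cycle formed by those that stop at time $t$ with outcome $Z$ is
\[
\pi_*(D_Z\cdot H_1\cdots H_{t-1}).
\]
Its degree is the sum of the $m_\nu$ with $Z_\nu=Z$ and $t_\nu=t$. The probability of a run is $d^{-t}(\prod\mu)\deg Y_t$, and $q_\nu(\one)=m_\nu d^{-t_\nu}$. This proves \eqref{qlaw} for $t\ge1$. Both sides have total mass one, so no term has $t_\nu=0$.
\end{proof}

The length of the algorithm can be bounded from the degrees and multiplicities alone.

\begin{proposition}\label{coupling}
For every $X$, the algorithm and the game can be run together in such a way that the algorithm stops no later than the game.
\end{proposition}

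\begin{proof}
The divisor of $\varphi_t$ on $Y_{t-1}$ is the sum of the divisors of the forms $f_j(a)(z_t)^{e_j}$. The $j$-th summand has degree $e_jk_j\deg Y_{t-1}$. We may therefore first choose $j$ with probability $e_jk_j/d$, independently of the past, and then choose a component of that summand. Once $j$ has been chosen $\rho_j$ times, the form $f_j(a)\in S_{k_j}$ vanishes at $\rho_j$ generic points for all $a\in Y_t$. It is then zero.
\end{proof}

Suppose now that the $f_j$ are linear, with arbitrary linear relations among them. The winners $j_1,j_2,\dots$ of the rounds are independent draws with probabilities $e_j/d$. For a nonempty set $J$ of indices let $L_J$ be the span of the $f_j$ with $j\in J$. Say that $J$ is \emph{full} when it has received $(r+1)\dim L_J$ draws in all.

\begin{proposition}\label{matroid}
For a hyperplane arrangement, $T$ is the first time at which some set is full. At that time there is a largest full set $J$, and the outcome is
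\[
Z_J=\{a\in W: f_j(a)=0\text{ for all }j\in J\}.
\]
\end{proposition}

The same rank conditions occur in Li's computation of the multidegrees of the image of a product of linear projections \cite{L}.

\begin{proof}
Put $\widehat L_J=L_J\otimes K^{r+1}\subset W_K^*$. The cone $Y_t$ is the linear space annihilated by the span $V_t$ of $f_{j_1}\otimes z_1,\dots,f_{j_t}\otimes z_t$. These vectors are independent for $t\le T$, since the dimension drops at each step. If a set $J$ is full at a time $t\le T$, then $\widehat L_J\subset V_t$, and so $t=T$.

Now let $J$ consist of all $j$ with $\widehat L_{\{j\}}\subset V_T$. It is nonempty and contains every full set. The vectors $f_{j_t}\otimes z_t$ with $j_t\notin J$ are independent modulo $\widehat L_J$. Indeed, if one of them depended on $\widehat L_J$ and the earlier ones, the genericity of $z_t$ would give $\widehat L_{\{j_t\}}\subset V_T$. Counting dimensions shows that $J$ is full.

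Finally, $Y_T$ is the subspace of $Z_J$ defined by $f_{j_t}(a)(z_t)=0$ for $j_t\notin J$, and none of these forms $f_{j_t}(a)$ is identically zero on $Y_T$. Over the open subset of $Z_J$ where they are all nonzero, the pairs $(a,z)$ satisfying these equations form a vector bundle. The generic point of $Y_T$ lies over the generic point of that bundle, hence over the generic point of $Z_J$.
\end{proof}

\section{The decomposition in closed form}

In this section we assume:
\begin{equation}\label{transv}
\text{for every $J$, the scheme }\bigcap_{j\in J}F_{X_j}\text{ is empty or has codimension }\sum_{j\in J}\rho_j .
\end{equation}
This holds for general $X_j$, because the bundles $\Sym^{k_j}U^*$ are globally generated.

For positive real $x$, let $\tau_j$ be a sum of $\rho_j$ exponential random variables with rates $e_j\alpha\cdot x$, where $|\alpha|=k_j$. All the variables, for all $j$, are independent. Put
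\[
P_i(x)=\Prob(\tau_i<\tau_j\text{ for all }j\ne i).
\]

We also attach a polynomial to each game. List the exponents of degree $k_j$ in lexicographic order as $\alpha_{j,0},\dots,\alpha_{j,\rho_j-1}$. A round played at the score $(m_1,\dots,m_s)$ \emph{uses} the exponent $\sum_je_j\alpha_{j,m_j}$, which has degree $d$. If player $j$ wins that round, its \emph{value} is $e_j\alpha_{j,m_j}\cdot x$. The exponent used increases strictly from one round to the next, so none is used twice. For a complete game $\omega$, put
\[
B_\omega(x)=\prod_{\text{rounds of }\omega}(\text{value})\ \prod_{w\text{ not used in }\omega}w\cdot x .
\]
This is a product of $M$ linear forms with nonnegative coefficients. The longest game has $1+\sum(\rho_j-1)$ rounds. This number is at most $M$, and $\rho_j\ge2$, so
\begin{equation}\label{rhosum}
\sum_j\rho_j\le2M .
\end{equation}

\begin{theorem}\label{closed}
Assume \eqref{transv}. The distinguished varieties on $G$ are the components of the schemes $F_{X_i}$. The sum of the terms of \eqref{can} belonging to $F_{X_i}$ is represented by the symmetric polynomial
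\begin{equation}\label{games}
R_i(x)=Q(x)P_i(x)=\sum_{\omega\text{ won by }i}B_\omega(x).
\end{equation}
Furthermore, $B_\omega(\one)=d^M\Prob(\omega)$ and $P_i(\one)=p_i$.
\end{theorem}

\begin{proof}
Put $\mathcal E=\Sym^dU^*$ and $\mathcal E_j=\Sym^{k_j}U^*$. In the fiber product of the bundles of lines $\PP(\mathcal E_j)$, let $\widetilde G$ be the zero scheme of the section $(f_j)$ of $\bigoplus\mathcal E_j/\mathcal O_j(-1)$. Every component of $\widetilde G$ has dimension at least $g$. By \eqref{transv}, the part lying over the locus where exactly the $f_j$ with $j\in J$ vanish has dimension at most $g-|J|$. Hence $\widetilde G$ is an integral local complete intersection, and $\pi:\widetilde G\to G$ is birational.

On $\widetilde G$, each $f_j$ is a section of $\mathcal O_j(-1)$. Call its divisor $D_j$, and put $D=\sum e_jD_j$. The same dimension count shows that every component of $D_i$ dominates a component of $F_{X_i}$. A product of nonzero forms is nonzero, so multiplication embeds
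\[
\mathcal O(D)=\bigotimes_j\mathcal O_j(-e_j)
\]
as a subbundle of $\pi^*\mathcal E$. Thus $\pi^{-1}(F_X)=D$. The cycle of the normal cone is preserved by proper birational push-forward \cite[\S4.2]{F}. This proves the first assertion and shows that the required class is
\begin{equation}\label{push}
\pi_*\bigl(e_iD_i\cdot c_{M-1}(\mathcal E/\mathcal O(D))\bigr).
\end{equation}
For $s=2$ this is Wu's symmetric expression \cite[\S3]{W3}.

To evaluate it, recall the push-forward from $\PP(V)$ when $V$ has Chern roots $\lambda_\alpha$. It takes a polynomial $\psi$ in $c_1(\mathcal O(-1))$ to
\[
\sum_\alpha\frac{\psi(\lambda_\alpha)}{\prod_{\beta\ne\alpha}(\lambda_\beta-\lambda_\alpha)} .
\]
The class of $\widetilde G$ is $\prod_jc_{\rm top}(\mathcal E_j/\mathcal O_j(-1))$. When each $D_j$ is replaced by a root $\alpha_j\cdot x$, the class $D$ becomes a root $w\cdot x$ of $\mathcal E$, and $c_{M-1}(\mathcal E-\mathcal O(D))$ becomes $Q(x)/(w\cdot x)$. Therefore \eqref{push} is represented by
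\begin{equation}\label{local}
Q(x)\sum_{\alpha_1,\dots,\alpha_s}\frac{e_i\alpha_i\cdot x}{\sum_je_j\alpha_j\cdot x}\prod_jA_{j,\alpha_j},
\qquad
A_{j,\alpha}=\prod_{\substack{|\beta|=k_j\\ \beta\ne\alpha}}\frac{\beta\cdot x}{\beta\cdot x-\alpha\cdot x}.
\end{equation}

Take $x$ positive and general. Partial fractions in the Laplace transform of $\tau_j$ give
\[
\Psi_j(u):=\Prob(\tau_j>u)=\sum_\alpha A_{j,\alpha}\exp(-e_j(\alpha\cdot x)u).
\]
The sum in \eqref{local} is thus
\[
\int_0^\infty-\Psi_i'(u)\prod_{j\ne i}\Psi_j(u)\,du=P_i(x).
\]

Finally, let each player pass through his exponential stages in lexicographic order, and regard a completed stage as a round won. The probability that a given player wins the next round is the value of that round divided by $w\cdot x$, where $w$ is the exponent used. So a game $\omega$ has probability $B_\omega(x)/Q(x)$, which proves \eqref{games}. At $x=\one$ the probabilities of the rounds are $e_jk_j/d$.
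\end{proof}

Since some player wins, we obtain a family of identities. The case of two reduced components corresponds to \cite[Corollary 4.15]{W3}.

\begin{corollary}
Let $V$ be any vector bundle of rank $r+1$, and let $d=\sum e_jk_j$. Then
\[
c_{\rm top}(\Sym^dV)=\sum_iR_i(V).
\]
Here $R_i(V)$ is an integral polynomial in the Chern classes of $V$, divisible by $c_{\rm top}(\Sym^{k_i}V)$.
\end{corollary}

\begin{proof}
We have $\sum P_i=1$. If player $i$ wins $\omega$, then $B_\omega$ is divisible by the product of all the weights of $S_{k_i}$.
\end{proof}

\begin{example}[Lines on quintic threefolds]
Write $x,y$ for the Chern roots and put $w_m=(5-m)x+my$. The degree of a symmetric sextic is its coefficient of $x^3y^3$ minus its coefficient of $x^4y^2$. Take a fourfold hyperplane $A$ and a simple hyperplane $B$. The games won by $B$ are $BB$, $ABB$ and $BAB$, so
\[
R_B=xy\,w_2w_3w_4w_5+4x^2y\,w_1w_2w_3+4x^2y\,w_2w_3w_4 .
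\]
Its degree is $155$, in agreement with \cite[Example 4.13]{W3}. The table lists all the cases with at least three components. The symbol $k^e$ denotes a component of degree $k$ and multiplicity $e$.
\[
\begin{array}{l|l@{\qquad}l|l}
3,1,1&1035,\ 920,\ 920&2,1^2,1&460,\ 1960,\ 455\\
2,2,1&940,\ 940,\ 995&1^3,1,1&2385,\ 245,\ 245\\
2,1,1,1&700,\ 725,\ 725,\ 725&1^2,1^2,1&1240,\ 1240,\ 395\\
1,1,1,1,1&575\text{ each}&1^2,1,1,1&1600,\ 425,\ 425,\ 425
\end{array}
\]
In each case the total is $2875$. The number $575$ goes back to Katz \cite{K}.
\end{example}

\section{Limit laws and applications}

Put $\gamma=r(r+2)/2$.

\begin{theorem}\label{main}
There are $C,\delta>0$, depending only on $r$, such that for every hypersurface $X$
\[
\sum_Z\Bigl|\frac{N_Z}N-p_Z\Bigr|\le C\sqrt{\frac{\EE\,T}g}+C\,g^{\gamma}\Prob(T>\delta g).
\]
\end{theorem}

Under the hypothesis of Section 3, no condition on the length of the game is needed.

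\begin{theorem}\label{points}
Assume \eqref{transv}, and let $N_i$ be the degree of $R_i$. Then
\[
\sum_i\Bigl|\frac{N_i}N-p_i\Bigr|\le C\,\frac{\sqrt M}g\le C\,d^{-r/2}.
\]
\end{theorem}

Both left sides are at most $2$, so in the proofs we may assume that $g$ is large. We first show that a degree on $G$ is controlled by values near $x=\one$.

Write $x=(e^{\mathrm i\theta_0},\dots,e^{\mathrm i\theta_r})$, with $\theta$ real and $\sum\theta_a=0$. Let $\Theta$ consist of those $\theta$ that are shortest among all vectors giving the same $x$ up to a scalar. This is a compact neighborhood of $0$ in a space of dimension $r$, and $\max|x_a-x_b|\ge c|\theta|$ on it. For a form $B$ of degree $M$ put
\[
\widehat B(x)=\frac{B(x)}{d^M}\Bigl(\frac{x_0+\dots+x_r}{r+1}\Bigr)^{g-M}.
\]

Call a linear form $\alpha\cdot x$ \emph{balanced} if $\alpha_a\ge\eta|\alpha|$ for all $a$. We fix $\eta\in(0,1/(r+1))$ and $k^*$, depending only on $r$, so that at least nine tenths of the weights of $S_k$ are balanced whenever $k\ge k^*$. Since $g$ is large and $g\ge M$, at most $g/10$ weights of $S_d$ are unbalanced.

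\begin{lemma}\label{laplace}
{\rm(a)} There is $c_0>0$, depending only on $r$, with the following property. If $B$ is a product of $M$ linear forms with nonnegative coefficients, at most $4g/5$ of them unbalanced, then
\[
|\widehat B(x)|\le\widehat B(\one)\exp(-c_0g|\theta|^2)\quad\text{on }\Theta .
\]

{\rm(b)} For every symmetric form $B$ of degree $M$,
\[
\frac{|\deg B|}N\le C\,g^\gamma\int_\Theta|\widehat B(x)|\,|\theta|^{r(r+1)}\,d\theta ,
\]
where $\deg B$ is the Pl\"ucker degree of its class on $G$.
\end{lemma}

\begin{proof}
For (a), use the identity
\[
|\alpha\cdot x|^2=|\alpha|^2-\sum_{a<b}\alpha_a\alpha_b|x_a-x_b|^2 .
\]
At least $g/5$ of the $g$ linear factors of $\widehat B$ are balanced. Each of those gains a factor $\exp(-c|\theta|^2)$, and the others are bounded by their values at $\one$.

For (b), the number $\deg B$ is the coefficient of $(x_0\cdots x_r)^{n-r}$ in the Schur expansion of $B\cdot(\sum x_a)^{g-M}$. Let $\Delta$ be the Vandermonde determinant. Weyl's integration formula gives
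\[
\frac{\deg B}N=\int_\Theta\widehat B\,|\Delta|^2d\theta\Big/\int_\Theta\widehat Q\,|\Delta|^2d\theta ,
\]
and $|\Delta|^2\le C|\theta|^{r(r+1)}$. Near $0$ we have
\[
\log\widehat Q=-bg|\theta|^2+O(g|\theta|^3),\qquad c_0\le b\le C .
\]
Indeed, symmetry removes the linear term and determines the shape of the real quadratic term, while (a) gives the lower bound for $b$. Substitute $\theta=u/\sqrt g$. Dominated convergence, justified by (a), shows that the denominator is at least $cg^{-\gamma}$ for large $g$.
\end{proof}

We shall use (b) together with
\begin{equation}\label{moments}
g^\gamma\int_\Theta|\theta|^{r(r+1)+j}\exp(-cg|\theta|^2)\,d\theta\le Cg^{-j/2},\qquad j=1,2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma~\ref{laplace}(b) to each $R_Z-p_ZQ$. By Theorem~\ref{positive}, it is enough to bound
\begin{equation}\label{goal}
g^\gamma\int_\Theta\sum_\nu\bigl|\widehat Q(x)q_\nu(x)-\widehat Q(x)q_\nu(\one)\bigr|\,|\theta|^{r(r+1)}d\theta .
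\end{equation}
Each $Qq_\nu$ is a product of linear forms with nonnegative coefficients. The summand for $\nu$ is therefore at most $2q_\nu(\one)$. By \eqref{qlaw}, the terms with $t_\nu>\delta g$ contribute at most $Cg^\gamma\Prob(T>\delta g)$.

Take $\delta\le1/2$ and consider the terms with $t_\nu\le\delta g$. Lemma~\ref{laplace}(a) applies to both $Qq_\nu$ and $Q$. For any fixed small $\theta^*>0$, the region $|\theta|\ge\theta^*$ thus contributes $O(\exp(-cg))$.

For complex $\zeta$ with $|\zeta|\le\theta^*$, the shape of $q_\nu$ gives
\[
q_\nu(e^\zeta)=q_\nu(\one)\exp\bigl(\ell_\nu(\zeta)+\psi_\nu(\zeta)\bigr),\qquad|\psi_\nu(\zeta)|\le Ct_\nu|\zeta|^2,
\]
where $\ell_\nu$ is a linear form with real coefficients. An individual $\ell_\nu$ may have size $t_\nu$. The identity $\sum q_\nu=1$ forces a much better bound on average. Its terms of second order give
\[
\sum_\nu q_\nu(\one)\bigl(\tfrac12\ell_\nu^2+\psi_\nu^{(2)}\bigr)=0,
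\]
where the sum is over all $\nu$ and $\psi_\nu^{(2)}$ is the quadratic part of $\psi_\nu$. By \eqref{qlaw} it follows that, for real $\theta$,
\begin{equation}\label{variance}
\sum_\nu q_\nu(\one)\,\ell_\nu(\theta)^2\le C\,(\EE\,T)\,|\theta|^2 .
\end{equation}

Now put $\zeta=\mathrm i\theta$. Since $\ell_\nu(\mathrm i\theta)$ is purely imaginary, for $t_\nu\le\delta g$ we have
\[
|q_\nu(x)-q_\nu(\one)|\le q_\nu(\one)\Bigl(|\ell_\nu(\theta)|+Ct_\nu|\theta|^2\exp(C\delta g|\theta|^2)\Bigr).
\]
Choose $\delta$ so that $C\delta\le c_0/2$. By \eqref{variance} and the Cauchy--Schwarz inequality, the sum of these terms in \eqref{goal} is at most
\[
C\bigl(\sqrt{\EE\,T}\,|\theta|+(\EE\,T)|\theta|^2\bigr)\exp(-c_0g|\theta|^2/2).
\]
By \eqref{moments} they contribute at most $C(\sqrt{\EE\,T/g}+\EE\,T/g)$. Since $1\le\EE\,T\le g$, the theorem follows.
\end{proof}

\begin{corollary}\label{many}
Let $X$ be any hypersurface, and put $\epsilon(X)=\sum_Z|N_Z/N-p_Z|$.

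{\rm(a)} We have $\epsilon(X)\le C\sqrt{M/g}$.

{\rm(b)} If $r\ge2$, then for every $j$
\[
\epsilon(X)\le C\,e_j^{-1/2}(k_j/d)^{(r-1)/2}.
\]
In particular \eqref{introB} holds.
\end{corollary}

\begin{proof}
Part (a) is trivial if $M>\delta g$. Otherwise it follows from $T\le M$.

For (b), Proposition~\ref{coupling} bounds $T$ by the number of rounds that player $j$ needs to collect $\rho_j$ wins. The mean of that number is $\mu=\rho_jd/(e_jk_j)$, and
\[
\mu/g\le\mu/M\le C\,e_j^{-1}(k_j/d)^{r-1}.
\]
We may assume $\mu\le\delta g/4$, since otherwise the assertion is trivial. The number of wins of player $j$ in $\lfloor\delta g\rfloor$ rounds is then binomial, with mean at least $2\rho_j$ and at least $cg/d$. As $g\ge M\ge d^2/2$, Chernoff's bound gives $\Prob(T>\delta g)\le\exp(-c\sqrt g)$. Theorem~\ref{main} now gives $\epsilon(X)\le C\sqrt{\mu/g}$. For \eqref{introB}, choose $j$ with $k_j\le d/m$.
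\end{proof}

\begin{proof}[Proof of Theorem \ref{points}]
By Lemma~\ref{laplace}(b), we have to estimate $\sum_i|\widehat R_i-p_i\widehat Q|$. Let $\theta^*$ be a small constant, to be fixed below.

First suppose that $|\theta|\ge\theta^*$. Call player $j$ small if $k_j<k^*$. Among the factors of $B_\omega$, at most $g/10$ unused weights are unbalanced. By \eqref{rhosum}, at most $g/5$ rounds won by players who are not small have unbalanced values. So Lemma~\ref{laplace}(a) applies to $B_\omega$ unless the small players win more than $g/2$ rounds.

That event has probability $O(\exp(-cg))$. Indeed, it is possible only if there are at least $cg$ small players. Use the continuous model of Section 3 at $x=\one$. Each small player finishes by time $1/4$ with probability at least $c$, independently of the others. So the game lasts beyond time $1/4$ with probability at most $\exp(-cg)$. Until the game ends, rounds occur as a Poisson process of rate $d\le g$. The probability of more than $g/2$ rounds by time $1/4$ is also at most $\exp(-cg)$. Since always $|\widehat B_\omega|\le\Prob(\omega)$, formula \eqref{games} shows that this region contributes $O(\exp(-cg))$.

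Now suppose that $|\theta|\le\theta^*$. The density of $\tau_j$ is a convolution of exponential functions. It extends holomorphically to complex $x$ near $\one$, and its integral remains one. The expression of $P_i(x)$ as the integral of the product of these densities over the region where $\tau_i$ is smallest extends as well. Let $v_j$ be the ratio of the density at $x$ to the density at $\one$. Put $\chi_j=\|v_j-1\|^2$, the norm being that of $L^2$ for the law of $\tau_j$ at $\one$. The regions are disjoint, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{chi}
\Bigl(\sum_i|P_i(x)-p_i|\Bigr)^2\le\prod_j(1+\chi_j)-1 .
\end{equation}

Fix $j$ and write $\rho=\rho_j$. Rescale time so that the rates are $\lambda_\alpha=\alpha\cdot x/k_j$, and put $\xi_\alpha=1-1/\lambda_\alpha$. The average of the $\lambda_\alpha$ is $\sum x_a/(r+1)=1+O(|\theta|^2)$. Hence, with $\varepsilon=C|\theta|$,
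\[
|\xi_\alpha|\le\varepsilon,\qquad\Bigl|\sum_\alpha\xi_\alpha\Bigr|\le\rho\varepsilon^2 .
\]
At $\one$ the law is the gamma distribution of shape $\rho$. For small $\theta^*$ all $\operatorname{Re}\lambda_\alpha$ exceed $3/4$, so $v_j$ lies in its $L^2$ space. The Laguerre polynomials $L_m$, defined by
\[
\sum_mL_m(u)z^m=(1-z)^{-\rho}\exp\bigl(-uz/(1-z)\bigr),
\]
form an orthogonal basis of that space, with squared norms $b_m=\binom{m+\rho-1}m$. Integrating the generating function against the density at $x$ gives
\[
\prod_\alpha(1-\xi_\alpha z)^{-1}=:\sum_mh_mz^m .
\]
By Parseval's identity, $\chi_j=\sum_{m\ge1}|h_m|^2/b_m$.

The term $m=1$ is at most $\rho\varepsilon^4$. For $m>\rho$ we have $|h_m|\le b_m\varepsilon^m$ and $b_m\le4^m$, so the term is at most $(4\varepsilon^2)^m$. For $2\le m\le\rho$, apply Cauchy's estimate on the circle $|z|=\sqrt{m/\rho}/(2\varepsilon)$. For any $\kappa>0$, the logarithm of the product is bounded there by
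\[
\rho\varepsilon^2(|z|+|z|^2)=\frac{\varepsilon\sqrt{m\rho}}2+\frac m4\le\kappa\rho\varepsilon^2+\frac m{16\kappa}+\frac m4 .
\]
Since $b_m\ge(\rho/m)^m$, the term is at most $(C_\kappa\varepsilon^2)^m\exp(2\kappa\rho\varepsilon^2)$. Thus, if $\theta^*$ is small in terms of $\kappa$,
\[
\chi_j\le C_\kappa\,\rho_j\varepsilon^4\exp(2\kappa\rho_j\varepsilon^2).
\]

The right side of \eqref{chi} is at most $\sum_j\chi_j\prod_{l\ne j}(1+\chi_l)$. By \eqref{rhosum}, after decreasing $\theta^*$, this is at most $C_\kappa M\varepsilon^4\exp(5\kappa M\varepsilon^2)$. Choose $\kappa$ small in terms of $r$, and then fix $\theta^*$. Lemma~\ref{laplace}(a), applied to $Q$, gives
\[
\sum_i|\widehat R_i-p_i\widehat Q|\le C\sqrt M\,|\theta|^2\exp(-c_0g|\theta|^2/2).
\]
Now \eqref{moments} gives the bound $C\sqrt M/g$. The second inequality of the theorem follows from $g\ge M\ge d^r/r!$.
\end{proof}

For two reduced components, the behavior changes twice as $r$ increases.

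\begin{corollary}
Let $X$ be the union of general hypersurfaces of degrees $k\le l$, and let $\sigma$ be the proportion of $N$ that goes to the first. Let $d=k+l\to\infty$, with any $n$ such that $g\ge M$.

{\rm(a)} Let $r=1$. If $k$ is fixed, then
\[
\sigma\to1-\exp(-k)\sum_{j=0}^k\frac{k^j}{j!}.
\]
If $k\to\infty$, then $\sigma\to1/2$.

{\rm(b)} If $r=2$, then $\sigma=\Phi((l-k)/2)+o(1)$, where $\Phi$ is the standard normal distribution function.

{\rm(c)} If $r\ge3$ and $k<l$, then $\sigma\to1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{points} we may replace $\sigma$ by $p_1$. For $r=1$, this is the probability of at least $k+1$ successes in $d+1$ trials of probability $k/d$. The Poisson and normal approximations give (a).

In general, at $x=\one$ the variable $\tau_j$ has a gamma distribution with mean $\rho_j/k_j$ and variance $\rho_j/k_j^2$. For $r=2$ the mean is $(k_j+3)/2+1/k_j$, and the variance tends to $1/2$ as $k_j\to\infty$. The central limit theorem gives (b) when $k\to\infty$. When $k$ is bounded, both sides of (b) tend to one.

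For $r\ge3$ and $k<l$, the means differ by at least $l^{r-2}/r!-1$, while both variances are $O(l^{r-2})$. Chebyshev's inequality gives (c).
\end{proof}

We end with a case in which \eqref{transv} fails.

\begin{example}[Hyperplanes in a pencil]
Let $X$ consist of $d$ distinct hyperplanes through a linear space $A$ of codimension two. In Proposition~\ref{matroid}, the set of all indices becomes full after $2r+2$ draws. The algorithm stops earlier only if one index is drawn $r+1$ times, which has probability $O(d^{-r})$. By Theorem~\ref{main}, the Grassmannian of $r$-planes in $A$ receives the proportion
\[
1-O(d^{-r/2})
\]
of $N$. This Grassmannian is properly contained in every component of $F_X$. For $d$ general hyperplanes, by contrast, Theorem~\ref{closed} assigns exactly $N/d$ to each component and nothing to their intersections.
\end{example}

\end{document}
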